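\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\X}{\mathbf{X}}

\title{Composing Dinatural Transformations:\\ A Short Proof of the Acyclicity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A composite of dinatural transformations need not be dinatural, but it is whenever a certain directed graph built from the types of the factors has no cycle. Petri\'c proved this by rewriting in a free category, and McCusker and Santamaria by a translation into Petri nets. We give a short proof that uses neither. After restriction to a single arrow, the domain of every functor is a finite lattice and every dinaturality hexagon runs from a meet to a join. The theorem then follows from one induction. The proof covers any number of factors, arbitrary variances, and dinaturality in only some of the variables.

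We also give a short proof of the converse. For every cyclic graph we write down a counterexample with values in the two-element monoid, and hence one in the category of sets.
\end{abstract}

\section{Introduction}

Coherence problems ask which diagrams built from the structure maps of a category are forced to commute. When the structure includes a functor of mixed variance, such as an internal hom, some of these maps are not natural in the ordinary sense, and one needs to know what kind of naturality their composites retain. This was one of the obstacles in Kelly's programme for a many-variable functorial calculus~\cite{Kelly}.

Eilenberg and Kelly~\cite{EK} gave the answer for extranatural transformations, in which every variable occurs exactly twice: two of them compose provided that joining their graphs produces no loop. The dinatural transformations of Dubuc and Street~\cite{DS} are more general, and their failure to compose remains a constraint on their use, for instance in directed type theory~\cite{LLV}.

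Petri\'c~\cite[Theorem~2.2]{Petric} extended the criterion to dinatural transformations in many variables, and showed that it is exact. His argument analyses the equations of a free structured category on one arrow. McCusker and Santamaria found the criterion independently~\cite{MS18,Thesis}, and in~\cite[Section~2]{MS21} they gave the simplest earlier proof known to us. They turn the composite graph into a Petri net and single out the markings which, together with a compatible labelling of the transitions, denote morphisms. They then show that a firing preserves both the compatibility and the morphism, by an analysis of the four kinds of argument whose final verification is carried out in~\cite{Thesis}. A reachability theorem, adapted from Hiraishi and Ichikawa~\cite{HI}, finishes the proof.

In Section~\ref{sec:main} we prove the most general form of the theorem in~\cite{MS21}, using only the definitions. Dinaturality is tested on one arrow at a time, so the source category may be replaced by the poset $\two=\{0<1\}$. This has two consequences.
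\begin{itemize}
\item A functor of mixed variance becomes a functor on a lattice. Its arrows are determined by their endpoints, so there is no need to record where the test arrow sits. Markings, their compatibility conditions and the firing rule all disappear.
\item The two ends of a hexagon become a meet and a join. Their universal properties show that the hexagon can be applied inside a longer composite (Lemma~\ref{lem:hexagon}). This replaces the analysis of firings, and the variances play no further part.
\end{itemize}
The same viewpoint yields an explicit counterexample for every cyclic graph (Theorem~\ref{thm:converse}), where the earlier proofs of necessity~\cite{Petric,Thesis} go through a syntactic category.

The criterion itself is due to the authors above, and so is the plan of applying one hexagon at a time in the order given by the graph. Our choice of a minimal vertex is the one made in the reachability proof of~\cite{MS21}, whose authors credit Guglielmi with insights on simplifying it. Working over a single arrow goes back to Petri\'c's free category, and fixing the unused variables is part of what~\cite{MS21} calls focalisation. What we believe to be new is the lattice argument and the counterexample.

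\paragraph{Notations.}
For a finite list $\alpha$ of signs we write $|\alpha|$ for its set of positions, and $\B^\alpha$ for the product having a factor $\B$ for each $+$ and a factor $\B^{\mathrm{op}}$ for each $-$. The positions are the \emph{arguments} of a functor on $\B^\alpha$, called covariant or contravariant according to their sign. Tuples are functions, so a tuple $\X$ indexed by $T$ and a map $\sigma\colon|\alpha|\to T$ give a tuple $\X\sigma$ indexed by $|\alpha|$. We write $f;g$ for $g\circ f$, and an object also stands for its identity. Cycles in a graph are directed, whereas connected components ignore directions.

\section{Vertical compositionality via a single arrow}\label{sec:main}

We first recall the definitions, following~\cite{MS21}.

\begin{definition}
Let $F\colon\B^\alpha\to\C$ and $G\colon\B^\beta\to\C$ be functors. A \emph{transformation} $\phi\colon F\to G$ consists of a cospan of finite sets
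$|\alpha|\xrightarrow{\ \sigma\ }T\xleftarrow{\ \tau\ }|\beta|$, its \emph{type}, and a morphism
\[
\phi_\X\colon F(\X\sigma)\to G(\X\tau)
\]
for each $T$-indexed tuple $\X$ of objects of $\B$. The elements of $T$ are the \emph{variables} of $\phi$. An argument is \emph{attached} to its image under $\sigma$ or $\tau$.
\end{definition}

\begin{definition}
Let $t\in T$, and fix an object for every other variable. Write $\phi_A$ for the component in which $t$ has value $A$. Write $F\langle g,h\rangle$ for the value of $F$ with $g$ in the contravariant arguments attached to $t$, with $h$ in the covariant ones, and with the fixed objects elsewhere; likewise for $G$. We call $\phi$ \emph{dinatural in $t$} if, for all choices of the fixed objects and all $f\colon A\to B$ in $\B$,
\begin{equation}\label{eq:hexagon}
F\langle f,A\rangle\,;\phi_A\,;G\langle A,f\rangle
\;=\;
F\langle B,f\rangle\,;\phi_B\,;G\langle f,B\rangle
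\;\colon\; F\langle B,A\rangle\to G\langle A,B\rangle .
\end{equation}
This equation is the \emph{hexagon} of $\phi$ in $t$, and its two sides are the \emph{legs}.
\end{definition}

\paragraph{The graph of a composite.}
Consider a chain of $k\ge1$ transformations
\[
F_0\xrightarrow{\ \phi^1\ }F_1\xrightarrow{\ \phi^2\ }\cdots\xrightarrow{\ \phi^k\ }F_k,
\qquad F_j\colon\B^{\alpha^j}\to\C,
\]
where $\phi^j$ has type $|\alpha^{j-1}|\xrightarrow{\sigma_j}T_j\xleftarrow{\tau_j}|\alpha^j|$. Let $V$ be the disjoint union of the $T_j$. If $\X$ is a tuple indexed by $V$, then $\phi^j_\X$ denotes the component of $\phi^j$ at the restriction of $\X$ to $T_j$.

\begin{definition}\label{def:graph}
The \emph{composite graph} $\Gamma$ has vertex set $V$. It has one edge for each argument $p$ of each $F_j$ with $0<j<k$, namely
\[
\tau_j(p)\to\sigma_{j+1}(p)\quad\text{if $p$ is covariant},
\qquad
\sigma_{j+1}(p)\to\tau_j(p)\quad\text{if $p$ is contravariant}.
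\]
The \emph{composite} of the chain is the transformation $F_0\to F_k$ whose variables are the connected components of $\Gamma$, and whose type is induced by $\sigma_1$ and $\tau_k$. A choice of objects for its variables is a $V$-indexed tuple $\X$ that is constant along edges, and the corresponding component is $\phi^1_\X;\dots;\phi^k_\X$.
\end{definition}

\begin{remark}
The connected components of $\Gamma$ form the iterated pushout of the types, so this is the composite defined in~\cite{MS21}. The graph used there is obtained from $\Gamma$ by subdividing every edge and adding a pendant vertex for each argument of $F_0$ and $F_k$. Neither operation affects connected components or cycles.
\end{remark}

\begin{example}
For two classical dinatural transformations between functors $\B^{\mathrm{op}}\times\B\to\C$, the graph has two vertices and one edge in each direction, so it is a cycle.

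For an acyclic example, taken from~\cite{GSS,MS21}, fix an object $R$ of a cartesian closed category and consider
\[
A\times(A\Rightarrow R)\xrightarrow{\ \delta\times1\ }A\times A\times(A\Rightarrow R)\xrightarrow{\ 1\times\mathrm{ev}\ }A\times R .
\]
Let $a,b$ be the variables of $\delta$ and $1$ in the first factor, and $c,d$ those of $1$ and $\mathrm{ev}$ in the second. The edges of $\Gamma$ are $a\to c$, $a\to d$ and $d\to b$.
\end{example}

We can now state the theorem.

\begin{theorem}[Petri\'c; McCusker and Santamaria]\label{thm:main}
Let $K$ be a connected component of $\Gamma$. Suppose that $K$ is acyclic, and that each $\phi^j$ is dinatural in all of its variables that lie in $K$. Then the composite is dinatural in $K$.
\end{theorem}

Nothing is assumed about the other components. If $\Gamma$ is acyclic and the factors are dinatural in all their variables, it follows that the composite is too.

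\paragraph{Hexagons in a lattice.}
Take $\B=\two$. Then $\two^\alpha$ is the set of $0$--$1$ tuples indexed by $|\alpha|$, ordered coordinatewise, with $0<1$ in the covariant positions and $1<0$ in the contravariant ones. It is a lattice, with a least element $\bot$ and a greatest element $\top$. For a functor $F$ on $\two^\alpha$ and for $u\le v$, an unlabelled arrow $F(u)\to F(v)$ denotes the image of the unique arrow from $u$ to $v$. By functoriality, a composite of unlabelled arrows is the unlabelled arrow between its endpoints.

\begin{lemma}\label{lem:hexagon}
Let $\B=\two$, let $\phi\colon F\to G$ be dinatural in $t$, and let $x,y\in\{0,1\}^T$ differ only at $t$. If $u$ is a lower bound of $x\sigma,y\sigma$ and $v$ is an upper bound of $x\tau,y\tau$, then the composites
\[
F(u)\to F(x\sigma)\xrightarrow{\phi_x}G(x\tau)\to G(v)
\qquad\text{and}\qquad
F(u)\to F(y\sigma)\xrightarrow{\phi_y}G(y\tau)\to G(v)
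\]
are equal.
\end{lemma}

\begin{proof}
The hexagon~\eqref{eq:hexagon} for $0\to1$ runs from $F\langle1,0\rangle=F(x\sigma\wedge y\sigma)$ to $G\langle0,1\rangle=G(x\tau\vee y\tau)$. It is therefore the assertion of the lemma when $u$ is the meet and $v$ is the join. In general $u$ lies below the meet and $v$ above the join, so we compose the hexagon with $F(u)\to F(x\sigma\wedge y\sigma)$ and $G(x\tau\vee y\tau)\to G(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an arrow $f$ of $\B$ and an object for each component other than $K$. Substitute these objects into the variables outside $K$ and the arguments attached to them. This is consistent, because an argument attached to two variables is an edge between them. Then precompose all the remaining arguments and variables with the functor $\two\to\B$ that picks out $f$. The hypotheses are preserved, and the hexagon to be proved becomes that of the new composite at $0\to1$. So we may assume that $\Gamma=K$ and $\B=\two$.

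Call $x\colon V\to\{0,1\}$ \emph{monotone} if $x(s)\le x(t)$ for every edge $s\to t$. By Definition~\ref{def:graph}, this says exactly that $x\tau_j\le x\sigma_{j+1}$ in $\two^{\alpha^j}$ for $0<j<k$. Hence a monotone $x$ defines a morphism $m(x)$, the composite
\[
F_0(\bot)\to F_0(x\sigma_1)\xrightarrow{\phi^1_x}F_1(x\tau_1)\to F_1(x\sigma_2)\xrightarrow{\phi^2_x}\cdots\xrightarrow{\phi^k_x}F_k(x\tau_k)\to F_k(\top).
\]
For the constant functions $0$ and $1$ the inner unlabelled arrows are identities, and $m(0)$ and $m(1)$ are the two legs of the required hexagon. We show that $m(x)=m(0)$ for every monotone $x$, by induction on the size of $x^{-1}(1)$.

Let $x\ne0$. Since $\Gamma$ is finite and acyclic, some $t\in x^{-1}(1)$ receives no edge from $x^{-1}(1)$. Changing the value at $t$ to $0$ therefore gives another monotone function $y$. Say $t\in T_j$. As $x$ and $y$ agree outside $T_j$, the composites $m(x)$ and $m(y)$ differ only in the segment
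\[
F_{j-1}(u)\to F_{j-1}(w\sigma_j)\xrightarrow{\phi^j_w}F_j(w\tau_j)\to F_j(v),
\qquad w=x\text{ or }y,
\]
where $u=x\tau_{j-1}=y\tau_{j-1}$ (or $\bot$ if $j=1$) and $v=x\sigma_{j+1}=y\sigma_{j+1}$ (or $\top$ if $j=k$). The two segments are equal by Lemma~\ref{lem:hexagon}. Thus $m(x)=m(y)$, and $m(y)=m(0)$ by induction.
\end{proof}

\begin{remark}
In the language of~\cite{MS21}, the function $x$ is the labelling of the transitions, and passing from $x$ to $y$ is a firing. The proof above never has to locate the tokens or to check that a transition is enabled. The mere fact that $m(x)$ and $m(y)$ are both defined says that $u$ and $v$ are common bounds, which is all that Lemma~\ref{lem:hexagon} asks for.
\end{remark}

\paragraph{Necessity of the hypotheses.}
A particular composite may be dinatural even though its graph has a cycle, for instance if $\C$ is a poset. However, neither hypothesis of Theorem~\ref{thm:main} can be weakened by a condition on the types. For two factors and $D=V$, the next statement gives the other half of Petri\'c's theorem.

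\begin{theorem}\label{thm:converse}
Fix the lists $\alpha^j$ and the types of a chain, a component $K$ of its graph, and a set $D\subseteq V$. Suppose that $K$ contains a cycle or that $K\not\subseteq D$. Then there is a chain of these types, with $\B=\C=\Set$, whose factors are dinatural in all the variables in $D$ and whose composite is not dinatural in $K$.
\end{theorem}

\begin{proof}
If $K$ contains a cycle, let $Z$ be the set of edges of one such cycle and let $z$ be a vertex on it. Otherwise let $Z$ be empty and choose $z\in K\setminus D$. We first take $\B=\two$ and $\C=M$, the multiplicative monoid $\{0,1\}$ regarded as a category with one object. Define
\[
F_j(u\le v)=
\begin{cases}
0&\text{if $u_p\ne v_p$ for some argument $p$ of $F_j$ in $Z$,}\\
1&\text{otherwise,}
\end{cases}
\qquad
\phi^j_x=
\begin{cases}
x(z)&\text{if $z\in T_j$,}\\
1&\text{otherwise.}
\end{cases}
\]
Each $F_j$ is a functor, since for $u\le v\le w$ we have $u_p=w_p$ if and only if $u_p=v_p=w_p$.

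Consider a hexagon in a variable $t\in D$. Only the arrow $0\to1$ needs checking. The left leg of~\eqref{eq:hexagon} applies this arrow in every argument that is an edge leaving $t$, and the right leg in every argument that is an edge entering $t$. If $t$ lies on the chosen cycle, then $Z$ contains an edge of each kind, so both legs are $0$. If not, then no edge at $t$ belongs to $Z$, and $t\ne z$. The functors then contribute only factors $1$ and the component does not depend on $t$, so again the legs agree.

No argument of $F_0$ or $F_k$ is an edge, so these two functors send every arrow to $1$. The component of the composite in which $K$ has value $a\in\{0,1\}$ is $a$. Its hexagon in $K$ therefore reads $0=1$, and fails.

Finally, precompose every argument and variable with the functor $\Set\to\two$ that sends the empty set to $0$ and all other sets to $1$. Postcompose with the faithful functor $M\to\Set$ given by the action of $M$ on itself. Each new hexagon is the image of an old one, so the factors remain dinatural in $D$. By faithfulness, the hexagon of the composite fails at $\emptyset\to\{*\}$.
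\end{proof}

The same proof works with finite sets in place of $\Set$. It also covers components that contain no argument of $F_0$ or $F_k$, which are excluded from the non-reachability theorem of~\cite{MS21}.

\section{Conclusions}

Both halves of the acyclicity theorem can be seen over the poset $\two$. In an acyclic component, the values of the variables can be lowered from $1$ to $0$ one at a time, and each step is a hexagon between a meet and a join. On a cycle, an absorbing element makes every hexagon hold trivially, so the hexagons place no constraint on the components.

Theorem~\ref{thm:main} is the form of the result on which McCusker and Santamaria base their category of partial dinatural transformations~\cite[Section~4]{MS21}. That category records a variable of a composite as dinatural precisely when its component is acyclic and all the variables in it are recorded as dinatural. Theorem~\ref{thm:converse} shows that no rule valid in all categories, and depending only on the types and the recorded variables of the factors, can record more. We have not addressed horizontal composition or the substitution calculus, which are the subject of the remaining sections of~\cite{MS21}.

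\end{document}
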